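# The Cauchy problem for self-gravitating domain walls and vacuum bubbles without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence, geometric uniqueness and continuous dependence for two Einstein spacetimes joined along a freely moving wall of constant tension, subject to Israel's junction conditions. The spacetime dimension is any number at least four. The two cosmological constants are arbitrary, and the tension may have either sign. No symmetry, analyticity, smallness or convexity is assumed.

## 1. Introduction

### 1.1 The problem and the result

Fix $n\ge3$, $\lambda_\pm\in\mathbb R$ and $\sigma\neq0$. A *wall spacetime* consists of two time-oriented Lorentzian $(n+1)$-manifolds $(M_\pm,g_\pm)$, smooth up to a common timelike boundary $\Gamma$, such that

$$\operatorname{Ric}(g_\pm)=\lambda_\pm g_\pm,\qquad \gamma_+=\gamma_-=:\gamma,\qquad k_+-k_-=\sigma\gamma. \tag{1.1}$$

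Here $\gamma_\pm$ are the induced metrics on $\Gamma$. The second fundamental forms are $k_\pm(X,Y)=g_\pm(D_XN,Y)$, with the unit normal $N$ pointing from $M_-$ to $M_+$.

These are Israel's equations [1] for a wall of tension $-(n-1)\sigma/8\pi G$. They govern thin-wall vacuum bubbles [2, 3], domain walls [4] and pure-tension branes [5]. The Gauss equation forces (see §2)

$$\operatorname{tr}k_\pm=H\pm\frac{n\sigma}{2},\qquad H:=-\frac{\lambda_+-\lambda_-}{2\sigma}. \tag{1.2}$$

*Initial data* consist of:

- two solutions $(\Sigma_\pm,h_\pm,K_\pm)$ of the constraint equations for $\operatorname{Ric}=\lambda_\pm g$, smooth up to a common boundary $S$, which need not be compact;
- two smooth functions $\alpha_\pm$ on $S$, which prescribe the initial velocity $\cosh\alpha_\pm\,\mathbf n_\pm+\sinh\alpha_\pm\,\nu_\pm$ of the wall. Here $\mathbf n_\pm$ is the future unit normal of $\Sigma_\pm$, and $\nu_\pm$ is the inward unit normal of $S$ in $\Sigma_\pm$.

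A *development* is a wall spacetime containing $\Sigma_\pm\subset M_\pm$, with $\Sigma_\pm\cap\Gamma=S$, which induces $(h_\pm,K_\pm)$ and in which the future unit normal of $S$ in $\Gamma$ is the prescribed velocity.

We use *Fermi coordinates* $(t,y,r)$ near $S$. Here $y\in S$, the function $t$ is proper time along the geodesics **of the wall** normal to $S$, and $r$ is signed distance along the spacetime geodesics normal to the wall.

As in any boundary problem, smooth solutions require corner conditions. Let $\tilde g_\pm$ be a smooth metric on a full neighbourhood of $\Sigma_\pm$ which induces the data and is Einstein on the domain of dependence of the interior of $\Sigma_\pm$. One is obtained by extending the data arbitrarily across $S$ and solving the wave-gauge reduced Einstein equations. Let $\tilde\Gamma_\pm$ be the timelike hypersurface through $S$ with the prescribed velocity and with mean curvature (1.2). It is found by solving a scalar quasilinear wave equation. Identify $\tilde\Gamma_+$ with $\tilde\Gamma_-$ by their coordinates $(t,y)$.

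The *corner conditions* say that $\tilde\gamma_+-\tilde\gamma_-$ and $\tilde k_+-\tilde k_--\sigma\tilde\gamma_+$ are *flat* at $t=0$, that is, vanish there to infinite order. They do not depend on the choices made (§6).

**Theorem.**

1. *Initial data have a development if and only if they satisfy the corner conditions.*
2. *Any two developments are isometric near $\Sigma_+\cup\Sigma_-$, by an isometry that fixes $\Sigma_\pm$ and maps wall to wall.*
3. *If data satisfying the corner conditions converge in $C^\infty_{\rm loc}$, then near each point of $S$ the metrics, written in Fermi coordinates, exist on a common neighbourhood and converge in $C^\infty$ on each side.*

The result is local in time and concerns pure-tension walls. Shells carrying other matter are not treated.

### 1.2 Previous results

To my knowledge, the Cauchy problem for (1.1) with smooth data and no symmetry was open for every $n\ge3$. The closest results are the following.

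- **Reflection symmetry.** Fournodavlos and Smulevici solved the vacuum initial boundary value problem with a totally geodesic boundary [6], and then with an umbilic boundary [7]; see also Friedrich [8]. Doubling a solution of [7] solves (1.1) with $n=3$, $\lambda_\pm=0$ and $k_+=-k_-$. This freezes the bending of the wall, and it is impossible when $\lambda_+\ne\lambda_-$.
- **Other special cases.** Spherical and planar walls are classical [2, 3, 4]. Linear perturbations were studied in [9, 10], and membranes in a fixed spacetime in [11]. For junctions in $2+1$ dimensions, where there are no gravitational waves, see [12] and its references.
- **One-sided problems with prescribed boundary data.** These were solved by Friedrich and Nagy [13] for gauge-dependent data, and by An and Anderson [14] for Dirichlet data under a convexity condition. Prescribing the mean curvature and the conformal class can be ill-posed [15]. In (1.1) neither $\gamma$ nor its conformal class is given, so these results do not apply.

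### 1.3 Method

The key idea comes from [6]. One uses an orthonormal frame that is parallel along geodesics ruling the boundary, so that a geometric boundary condition becomes algebraic in the connection coefficients. The connection is treated as an independent unknown, and its torsion is shown to vanish together with the Einstein equations. The latter device also appears in [13].

As noted in [6], for a curved boundary this method meets two obstacles: geodesics of the boundary are not spacetime geodesics, and derivatives are lost. We remove the first by transporting the frame in two stages. We remove the second by three observations.

1. The curvature jumps by an algebraic expression in $\chi=\frac12(k_++k_-)$, and the jump of its normal derivative contains no derivative of $\chi$.
2. The tensor $\chi$ solves a wave equation on the wall, a form of Simons' identity [16], driven by the normal derivative of the curvature. This normal derivative has a trace with no loss of regularity (Lemma 3). The lemma is a transmission version of Tataru's trace theorem [17] for coefficients with a kink.
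3. Integration along the geodesics of the wall recovers the regularity lost in restricting the curvature to the wall (Lemma 4).

The constraint quantities satisfy a system of the same form as the reduced equations. One analytic result therefore gives existence, uniqueness and propagation of the constraints.

## 2. The reduced system

**Conventions.** Greek frame indices run over $0,\dots,n$, and $N$ denotes the index $n$. The indices $a,\dots,f$ run over $0,\dots,n-1$, and $I,J$ over $1,\dots,n-1$. Frame indices are moved with the Minkowski metric $\eta$. The indices $i,j$ refer to the coordinates $x=(t,y)$.

We write $u_\pm$ for the one-sided values at $r=0$, and $[u]=u_+-u_-$. The symbol $\sum_{abc}$ denotes a cyclic sum, and

$$(p\odot q)_{abcd}=p_{ac}q_{bd}+q_{ac}p_{bd}-p_{ad}q_{bc}-q_{ad}p_{bc}.$$

Curvature conventions are $[D_\mu,D_\nu]X_\alpha=R_{\mu\nu\alpha}{}^\beta X_\beta$ and $\operatorname{Ric}_{\nu\beta}=R^\mu{}_{\nu\mu\beta}$.

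**The gauge.** In a wall spacetime choose a local orthonormal frame $e_I$ on $S$, and set $e_0=\partial_t$, $e_N=\partial_r$ there. Transport the $e_a$ along the $t$-lines of $\Gamma$ using the connection of $\gamma$. Then transport them along the $r$-lines using the connections of $g_\pm$. Let $(\theta^\mu,\omega^{\alpha\beta})$ be the bulk coframe and connection forms, and $(\bar\theta^a,\bar\omega^{ab})$ those of the wall. Then

$$\theta^N=dr,\quad\theta^a(\partial_r)=0,\quad\omega(\partial_r)=0;\qquad \bar\theta^0=dt,\quad\bar\theta^I(\partial_t)=0,\quad\bar\omega(\partial_t)=0. \tag{2.1}$$

Let $\mathcal R_\lambda$ be the affine space of algebraic curvature tensors with Ricci contraction $\lambda\eta$. For $R\in\mathcal R_\lambda$ put

$$A_{abcd}=R_{abcd},\qquad B_{abc}=R_{abcN},\qquad E_{ab}=R_{aNbN}.$$

Then

$$E+\operatorname{Ric}(A)=\lambda\eta,\qquad \operatorname{tr}E=\lambda. \tag{2.2}$$

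Thus $\mathcal R_\lambda$ is parametrised by pairs $(A,B)$. Here $A$ is an algebraic curvature tensor with double trace $(n-1)\lambda$, and $B$ is trace-free, skew in its first pair, and has zero cyclic sum.

Write $k_\pm=\chi\pm\frac\sigma2\eta$. By the Gauss and Codazzi equations, the curvature of $\gamma$ is $A_\pm+\frac12k_\pm\odot k_\pm$, and both $B_\pm$ equal the curl of $\chi$. Hence $[A]=-\sigma\,\eta\odot\chi$ and $[B]=0$. The double trace of the first relation gives $\operatorname{tr}\chi=H$, which is (1.2).

**The unknowns.** We now regard the following as independent:

- forms $\theta,\omega,\bar\theta,\bar\omega$ satisfying (2.1), with $\omega$ and $\bar\omega$ skew;
- a function $R$ with values in $\mathcal R_{\lambda_\pm}$ on $\pm r\ge0$;
- a symmetric tensor $\chi$ on $\{r=0\}$ with trace $H$.

Let $D$ and $\nabla$ be the metric connections defined by $\omega$ and $\bar\omega$. They may have torsion. Define $k_\pm=\chi\pm\frac\sigma2\eta$, $\bar R=A_++\frac12k_+\odot k_+$, and

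$$Q_{\mu\nu\alpha\beta}=R_{\mu\nu}{}^{\rho\kappa}R_{\rho\kappa\alpha\beta}+2R_\mu{}^\kappa{}_\alpha{}^\rho R_{\nu\kappa\beta\rho}-2R_\mu{}^\kappa{}_\beta{}^\rho R_{\nu\kappa\alpha\rho}-2\lambda R_{\mu\nu\alpha\beta},$$

$$\Phi_{bc}=\big((\operatorname{tr}k)E-kE+\operatorname{Ric}(\bar R)\,k\big)_{bc}+(\bar R+A)_{abcd}k^{ad}.$$

The *reduced system* is

$$\begin{gathered}\partial_r\theta^a=\omega^a{}_N,\qquad\partial_r\omega^{\alpha\beta}=R_{Nb}{}^{\alpha\beta}\theta^b,\\ \theta^a_\pm=\bar\theta^a,\qquad\omega^{ab}_\pm=\bar\omega^{ab},\qquad\omega_\pm^{aN}=(k_\pm)_b{}^a\bar\theta^b,\end{gathered}\tag{R1}$$

$$D^\kappa D_\kappa R+Q=0,\tag{R2}$$

$$[A]=-\sigma\,\eta\odot\chi,\qquad[B]=0,\tag{R3}$$

$$[\partial_rA]=[k\odot(E+k^2)]-2\sigma\bar R,\qquad[\partial_rB]=-(n+1)\sigma B,\tag{R4}$$

$$\nabla^a\nabla_a\chi=(\partial_rE+\Phi)_+,\tag{R5}$$

$$\partial_t\bar\theta^I=\bar\omega^I{}_0,\qquad\partial_t\bar\omega^{cd}=\bar R_{0I}{}^{cd}\bar\theta^I.\tag{R6}$$

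On the right of (R4), $R_-$ is expressed through $R_+$ and $\chi$ by (R3). Note that (R3) gives $\bar R=A_\pm+\frac12k_\pm\odot k_\pm$ for both signs.

These equations respect the algebraic restrictions on the unknowns.

- The quadratic part of $Q$ is Hamilton's expression from the Ricci flow. It is an algebraic curvature tensor with Ricci contraction $2R_{\nu\kappa\beta\rho}\operatorname{Ric}^{\kappa\rho}$ [18]. These are polynomial identities, valid in any signature. So $Q\in\mathcal R_0$.
- We have $\operatorname{Ric}(\bar R)=\lambda\eta-E+(\operatorname{tr}k)k-k^2$, so $\Phi$ is symmetric. By (2.2), $\operatorname{tr}\Phi=\lambda\operatorname{tr}k-k\cdot(E+\operatorname{Ric}A)=0$.
- On each side define
$$\begin{aligned}\Xi_{abcd}&=-(k\odot E)_{abcd}+k_a{}^eA_{ebcd}+k_b{}^eA_{aecd}\\&=-(k\odot(E+k^2))_{abcd}+k_a{}^e\bar R_{ebcd}+k_b{}^e\bar R_{aecd}.\end{aligned}$$
By the first line and (2.2), its double trace vanishes. By the second line, the algebraic curvature tensor prescribed for $[\partial_rA]$ equals $-[\Xi]$. So the right side of (R4) defines an element of $\mathcal R_0$.

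## 3. The constraint quantities

In the bulk define

$$\mathcal T^\mu=d\theta^\mu+\omega^\mu{}_\nu\wedge\theta^\nu,\qquad\Delta^{\alpha\beta}=d\omega^{\alpha\beta}+\omega^\alpha{}_\rho\wedge\omega^{\rho\beta}-\tfrac12R_{\mu\nu}{}^{\alpha\beta}\theta^\mu\wedge\theta^\nu,$$

$$Z_{\kappa\mu\nu\alpha\beta}=\sum_{\kappa\mu\nu}D_\kappa R_{\mu\nu\alpha\beta},\qquad Y_{\beta\mu\nu}=D^\alpha R_{\alpha\beta\mu\nu}=Z^\alpha{}_{\mu\nu\alpha\beta}.$$

The last equality holds because $R$ takes values in $\mathcal R_\lambda$. On the wall define $\bar{\mathcal T},\bar\Delta$ in the same way from $\bar\theta,\bar\omega,\bar R$, and put

$$C_{abc}=\nabla_a\chi_{bc}-\nabla_b\chi_{ac}-B_{abc},\qquad c_b=C^a{}_{ba}=\nabla^a\chi_{ab},$$

$$p_{bc}=\nabla^aC_{abc}+\nabla_bc_c,\qquad q_{abcd}=\sum_{abc}\nabla_aC_{bcd}.$$

The symbol $O_0(\cdots)$ denotes a linear combination of the listed quantities, with coefficients smooth on each side. The symbol $O_1(\cdots)$ also allows their first derivatives.

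**Lemma 1.** *Assume (R1), (R3) and (R6). In the bulk,*

$$D_\rho Z_{\kappa\mu\nu\alpha\beta}-\sum_{\kappa\mu\nu}D_\kappa Z_{\rho\mu\nu\alpha\beta}=O_0(\mathcal T,\Delta),\tag{3.1}$$

$$D^\kappa Z_{\kappa\mu\nu\alpha\beta}+D_\mu Y_{\nu\alpha\beta}-D_\nu Y_{\mu\alpha\beta}=(D^\kappa D_\kappa R+Q)_{\mu\nu\alpha\beta}+O_0(\mathcal T,\Delta).\tag{3.2}$$

*On the wall,*

$$\begin{aligned}{}[Z_{abcde}]&=\sigma\sum_{abc}(\eta_{ad}C_{bce}-\eta_{ae}C_{bcd}),\qquad[Z_{abcdN}]=0,\\ [Z_{Nabcd}]&=\big([\partial_rA]-[k\odot(E+k^2)]+2\sigma\bar R\big)_{abcd},\\ [Z_{NabcN}]&=(n-2)\sigma C_{abc}+[\partial_rB_{abc}]+(n+1)\sigma B_{abc},\end{aligned}\tag{3.3}$$

$$\begin{aligned}q_{abcd}&=-(Z_+)_{abcdN}+O_0(\bar{\mathcal T},\bar\Delta),\\ p_{bc}&=-(Y_+)_{bcN}+(\nabla^a\nabla_a\chi-\partial_rE_+-\Phi_+)_{bc}+O_0(\bar{\mathcal T},\bar\Delta).\end{aligned}\tag{3.4}$$

*Proof.* Up to $O_0(\mathcal T,\Delta)$, commutators of $D$ are given by the Ricci identity with curvature $R$.

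The left side of (3.1) is the alternation of $[D,D]R$ over four indices. The terms in which the curvature acts on those indices vanish by the first Bianchi identity. The two terms acting on $\alpha,\beta$ cancel each other.

The left side of (3.2) equals

$$D^\kappa D_\kappa R_{\mu\nu\alpha\beta}+[D^\kappa,D_\mu]R_{\nu\kappa\alpha\beta}-[D^\kappa,D_\nu]R_{\mu\kappa\alpha\beta}.$$

Up to $O_0(\mathcal T,\Delta)$, the first commutator is

$$R^\kappa{}_{\mu\nu}{}^\rho R_{\rho\kappa\alpha\beta}-\lambda R_{\mu\nu\alpha\beta}+R_\mu{}^\kappa{}_\alpha{}^\rho R_{\nu\kappa\beta\rho}-R_\mu{}^\kappa{}_\beta{}^\rho R_{\nu\kappa\alpha\rho}.$$

Subtracting the same expression with $\mu\leftrightarrow\nu$ and using the first Bianchi identity gives $Q$.

On either side of the wall, (R1) gives $D_N=\partial_r$ on frame components, and

$$\begin{aligned}D_eR_{abcd}&=\nabla_eA_{abcd}-k_{ea}B_{cdb}+k_{eb}B_{cda}-k_{ec}B_{abd}+k_{ed}B_{abc},\\ D_eR_{abcN}&=\nabla_eB_{abc}-k_{ea}E_{bc}+k_{eb}E_{ac}-k_e{}^dA_{abcd},\\ D_eR_{aNbN}&=\nabla_eE_{ab}-k_e{}^c(B_{acb}+B_{bca}).\end{aligned}$$

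Insert $A=\bar R-\frac12k\odot k$, and note that $\sum_{abc}k_a{}^e(k\odot k)_{bcde}=0$. This yields

$$\begin{aligned}Z_{abcde}&=\sum_{abc}(\nabla_a\bar R_{bcde}+k_{ad}C_{bce}-k_{ae}C_{bcd}),\\ Z_{abcdN}&=\sum_{abc}(\nabla_aB_{bcd}-k_a{}^e\bar R_{bcde}),\\ Z_{Nabcd}&=\partial_rA_{abcd}+\nabla_aB_{cdb}-\nabla_bB_{cda}+\Xi_{abcd},\\ Z_{NabcN}&=\partial_rB_{abc}+\nabla_aE_{bc}-\nabla_bE_{ac}-k_a{}^e(B_{bec}+B_{ceb})+k_b{}^e(B_{aec}+B_{cea}),\\ Y_{bcN}&=\nabla^aB_{abc}-\partial_rE_{bc}-(\operatorname{tr}k)E_{bc}+(kE)_{bc}-A_{abcd}k^{ad}.\end{aligned}\tag{3.5}$$

Now take jumps. The objects $\nabla,\bar R,B,C$ are common to both sides, while $[k]=\sigma\eta$ and $[E]=\sigma((n-2)\chi-H\eta)$. The second line has no jump because $\sum_{abc}\bar R_{bcda}=0$. The terms $kB$ in the fourth line jump by $3\sigma B_{abc}$, by the cyclic identity for $B$. This proves (3.3).

Finally,

$$q_{abcd}=\sum_{abc}\big([\nabla_a,\nabla_b]k_{cd}-\nabla_aB_{bcd}\big),\qquad p_{bc}=\nabla^a\nabla_a\chi_{bc}-[\nabla^a,\nabla_b]k_{ac}-\nabla^aB_{abc}.$$

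Up to $O_0(\bar{\mathcal T},\bar\Delta)$, the two commutator expressions are $\sum_{abc}k_a{}^e\bar R_{bcde}$ and $(\operatorname{Ric}(\bar R)k)_{bc}+\bar R_{abcd}k^{ad}$. Comparison with (3.5) gives (3.4). ∎

**Every wall spacetime solves the reduced system.** Indeed, (R1) and (R6) come from the structure equations, and (R3) was derived above. All constraint quantities vanish, so Lemma 1 gives (R2), (R4) and (R5).

This derivation uses only differentiation, restriction to $r=0$ and algebra. It therefore remains valid modulo functions flat at $t=0$.

**Proposition 2.** *Every smooth solution of (R1)–(R6) satisfies*

$$\partial_r(\mathcal T,\Delta)=O_0(Z,\mathcal T,\Delta),\qquad(\mathcal T,\Delta)_\pm=O_0(C,\bar{\mathcal T},\bar\Delta),\tag{3.6a}$$

$$D^\kappa D_\kappa Z=O_1(Z,\mathcal T,\Delta),\tag{3.6b}$$

$$[Z]=O_0(C),\qquad[\partial_rZ]=O_0(Z_+,C,\bar{\mathcal T},\bar\Delta),\tag{3.6c}$$

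$$\nabla^a\nabla_aC_{bcd}=(\partial_rZ_+)_{NbcdN}+O_0(Z_+)+O_1(C,\bar{\mathcal T},\bar\Delta),\tag{3.6d}$$

$$\partial_t(\bar{\mathcal T},\bar\Delta)=O_0(Z_+,C,\bar{\mathcal T},\bar\Delta).\tag{3.6e}$$

*Proof.* **(a), (e).** By (2.1) and (R1), the forms $\mathcal T$ and $\Delta$ vanish on insertion of $\partial_r$. Their covariant exterior derivatives are $d^D\mathcal T^\mu=\Delta^\mu{}_\nu\wedge\theta^\nu$ and $d^D\Delta=O_0(Z,\mathcal T)$. Inserting $\partial_r$ gives the transport equation. At the wall,

$$\mathcal T^a=\bar{\mathcal T}^a,\quad\mathcal T^N=0,\quad\Delta^{cd}=\bar\Delta^{cd},\quad\Delta^{cN}=\tfrac12C_{ab}{}^c\bar\theta^a\wedge\bar\theta^b+k_b{}^c\bar{\mathcal T}^b.$$

This proves (a). The same argument with $\partial_t$, (R6) and the first line of (3.5) proves (e).

**(b).** Apply $D^\rho$ to (3.1), commute derivatives, and use (3.2). The remaining second derivatives form $\sum_{\kappa\mu\nu}[D_\kappa,D_\mu]Y_{\nu\alpha\beta}$, which is $O_1(Z)$.

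**(c).** By (R4) and (3.3),

$$[Z_{Nabcd}]=[Z_{abcdN}]=0,\qquad[Z_{NabcN}]=(n-2)\sigma C_{abc},$$

and $[Z]=O_0(C)$. Contracting the first formula in (3.3) gives

$$\eta^{ef}[Z_{ecdfb}]=\sigma\big((n-3)C_{cdb}+\eta_{bc}c_d-\eta_{bd}c_c\big).$$

Consequently

$$[Y_{bcN}]=0,\qquad[Y_{bcd}]=\sigma(-C_{cdb}+\eta_{bc}c_d-\eta_{bd}c_c).$$

Write $\equiv$ for equality modulo $O_0(Z_+,C,\bar{\mathcal T},\bar\Delta)$. By (3.4), $p\equiv0$ and $q\equiv0$. On each side of the wall, (3.1) and (3.2) give

$$\partial_rZ_{abc\alpha\beta}\equiv\sum_{abc}\nabla_aZ_{Nbc\alpha\beta},\qquad-\partial_rZ_{Nab\alpha\beta}\equiv\nabla^eZ_{eab\alpha\beta}+\nabla_aY_{b\alpha\beta}-\nabla_bY_{a\alpha\beta}.\tag{3.7}$$

Three types of components are now immediate:

$$[\partial_rZ_{abcde}]\equiv0,\qquad[\partial_rZ_{abcdN}]\equiv(n-2)\sigma q_{abcd}\equiv0,\qquad[\partial_rZ_{NabcN}]\equiv0.$$

For the fourth type, substituting the jumps gives

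$$-\sigma^{-1}[\partial_rZ_{Nabcd}]\equiv\nabla_cC_{abd}-\nabla_dC_{abc}-\nabla_aC_{cdb}+\nabla_bC_{cda}-(\eta\odot p)_{abcd}.$$

Since $C$ has zero cyclic sum, the first four terms equal $q_{abcd}-q_{abdc}$. So this jump is also $\equiv0$.

**(d).** Commuting derivatives gives

$$\nabla^a\nabla_aC_{bcd}=\nabla^aq_{abcd}+\nabla_bp_{cd}-\nabla_cp_{bd}+O_1(C).$$

Insert (3.4), and use the second identity in (3.7) with $\alpha\beta=dN$. ∎

## 4. Linear estimates

In this section $y\in\mathbb T^{n-1}$. *Piecewise smooth* means smooth up to the boundary on each of $\pm r\ge0$. Bulk Sobolev norms are sums over the two sides. Let

$$P=\partial_r^2+G^{ij}\partial_i\partial_j,$$

where $G$ is symmetric, piecewise smooth and continuous across $r=0$. Constants may depend on the piecewise $W^{2,\infty}$ norm of $G$.

**Lemma 3.** *If $u$ is piecewise smooth with compact support in $\mathbb R\times\mathbb T^{n-1}\times\mathbb R$, then*

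$$\|\partial_ru_\pm\|_{L^2_x}\lesssim\|u\|_{H^1}+\|Pu\|_{L^2}+\|[u]\|_{H^1_x}+\|[\partial_ru]\|_{H^{1/2}_x}.$$

*Proof.* Let $\Pi_\mu$, $\mu=1,2,4,\dots$, be Littlewood–Paley projections in $x$. For each fixed $r$,

$$\sum_\mu\|[G,\Pi_\mu]\partial_iF\|^2_{L^2_x}\lesssim\|F\|_{L^2_x}^2.\tag{4.1}$$

To see this, expand $G(x)-G(x')$ to first order in the kernel and integrate by parts. The linear term gives $\partial_xG$ times a bounded multiplier supported at frequency $\sim\mu$. The remainder has operator norm $O(\mu^{-1})$.

Fix $\mu$ and set $v=\Pi_\mu u$. Primes denote $\partial_r$. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the product and norm of $L^2_x$, and $\|\cdot\|$ for the norm of $L^2_{x,r}$. Put

$$L(r)=\partial_iG^{ij}\partial_j,\qquad f=v''+Lv,\qquad w=|v'_+|+|v'_-|,$$

$$\mathcal N=\mu\|v\|+\|v'\|+\|f\|+\mu|[v]|+\mu^{1/2}|[v']|.$$

By (4.1) and square summation, it suffices to show that $w\lesssim\mathcal N$.

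The operator $L$ is symmetric, so for any function $a(r)$,

$$\begin{aligned}\langle f,2av'+a'v\rangle={}&\Big(a|v'|^2+a\langle Lv,v\rangle+a'\langle v',v\rangle-\tfrac12a''|v|^2\Big)'\\&-2a'|v'|^2+\tfrac12a'''|v|^2-a\langle L'v,v\rangle.\end{aligned}\tag{4.2}$$

Set $\delta=\mu^{-2/3}$.

*Step 1: an estimate in the layer $|r|<\delta$.* Take $a=\tanh(r/\delta)$ and integrate over $r\neq0$. We have $|a'|\le\mu$, $|a'''|\lesssim\mu^2$ and $|\langle L'v,v\rangle|\lesssim\mu^2|v|^2$. Since $a(0)=a''(0)=0$, the only boundary term is

$$\delta^{-1}\big(\langle v'_+,[v]\rangle+\langle[v'],v_-\rangle\big).$$

It is $O(w\mathcal N+\mathcal N^2)$, because $|v_-|^2\le2\|v\|\|v'\|\lesssim\mu^{-1}\mathcal N^2$. Hence

$$\delta^{-1}\int_{|r|<\delta}|v'|^2\,dr\lesssim\mathcal N^2+w\mathcal N.\tag{4.3}$$

*Step 2: the odd part.* For $r>0$ let $z(r)=v(r)-v(-r)$. Then $z(0)=[v]$ and $z'(0)=v'_++v'_-$. Since $G$ is continuous across $r=0$,

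$$z''+L(0)z=f(r)-f(-r)+\rho(r),\qquad|\rho(r)|\lesssim r\mu^2\big(|v(r)|+|v(-r)|\big).$$

Apply (4.2) to $z$ and $L(0)$ on $r>0$. Use $a=\beta(r/\delta)$, where $\beta=1$ near $0$ and $\beta$ is supported in $[0,1)$. The boundary term is $|z'(0)|^2+\langle L(0)[v],[v]\rangle$. We obtain

$$|z'(0)|^2\lesssim\mathcal N^2+\delta^{-1}\int_0^\delta|z'|^2+\delta\mu^2\|v\|\Big(\Big(\int_0^\delta|z'|^2\Big)^{1/2}+\delta^{-1}\|v\|\Big).$$

Since $\delta^{3/2}\mu=1$, (4.3) bounds the right side by a multiple of $\mathcal N^2+w\mathcal N$. Finally $w\le|z'(0)|+|[v']|$, so $w\lesssim\mathcal N$. ∎

Fix a small $T_0>0$. For $0<T\le T_0$ let

$$\Omega_T=\{-T_0<t<T,\ |r|<4T_0-2t\},\qquad\Gamma_T=\Omega_T\cap\{r=0\}.$$

The Sobolev and Moser inequalities hold on each half of $\Omega_T$, and on $\Gamma_T$, uniformly in $T$. Write $\partial_t^{-1}u=\int_0^tu\,dt'$.

**Lemma 4.** *There is $\varepsilon_0=\varepsilon_0(n)>0$ with the following property. Suppose $|G-\eta|\le\varepsilon_0$ on $\Omega_T$. Let $f$ be piecewise smooth on $\Omega_T$, let $\varphi$ be smooth on $\Gamma_T$, and let $\psi$ be smooth on $\Omega_T\cap\{r\ge0\}$, all vanishing for $t\le0$. Then*

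$$Pu=f,\qquad[u]=\varphi,\qquad[\partial_ru]=\psi_+$$

*has a unique piecewise smooth solution vanishing for $t\le0$. For integers $s\ge1$ and $0<\tau\le T$,*

$$\|\partial_ru_+\|_{H^{s-1}(\Gamma_\tau)}\lesssim\mathcal D_s(\tau),\qquad\|u\|^2_{H^s(\Omega_\tau)}+\|\partial_t^{-1}u_+\|^2_{H^s(\Gamma_\tau)}\lesssim\int_0^\tau\mathcal D_s(\tau')^2d\tau'.$$

*Here, with all norms taken on $\Omega_\tau$ or $\Gamma_\tau$,*

$$\mathcal D_s(\tau)=\|f\|_{H^{s-1}}+\|\varphi\|_{H^s}+\|\psi\|_{H^s}+\|u\|_{H^s}+\|G\|_{H^s}\|u\|_{W^{2,\infty}},$$

*and the last two terms are omitted when $s=1$.*

*Proof.* *Step 1: existence and uniqueness.* The lateral boundary of $\Omega_\tau$ is spacelike, so the usual energy identity gives uniqueness on each $\Omega_\tau$.

Extend $G-\eta$ and the data from $\Omega_\tau$ by Seeley's operator [19], first across the lateral boundary and then in $t$. This preserves continuity of $G$ across $r=0$ and vanishing of the data for $t\le0$. Norms grow by bounded factors. We may take the extensions compactly supported in $t<1$.

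To solve the extended problem, first subtract a piecewise smooth function with the prescribed jumps that vanishes for $t\le0$. Then mollify the coefficients and the source in $r$, and solve the resulting smooth wave equation. The energy estimates for all $\partial_x^\alpha u$ are uniform in the mollification. In the limit, the equation gives $\partial_r^2\partial_x^\alpha u\in L^2_{\rm loc}$. So the limit and its $r$-derivative have no jumps. Differentiating the equation shows that it is piecewise smooth.

*Step 2: the basic estimate.* Let $\mathcal D=\mathcal D_1(\tau)$ and $\mathcal E=\sup_{t\le2}\|(u,\partial u)(t)\|_{L^2}$. Multiply the extended equation by $\partial_tu$. The flux at the wall is

$$[\partial_ru\,\partial_tu]=\partial_ru_-\,\partial_t\varphi+\psi_+\partial_tu_+.$$

The integral of the last term up to time $t_1$ equals

$$-\int_{r>0,\ t<t_1}(\partial_r\psi\,\partial_tu-\partial_t\psi\,\partial_ru)-\int_{r>0,\ t=t_1}\psi\,\partial_ru,$$

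which is $O(\mathcal D\mathcal E)$. Let $W=\sum_\pm\|\partial_ru_\pm\|_{L^2(t<1)}$. Gronwall's inequality gives $\mathcal E^2\lesssim\mathcal D(\mathcal E+W)$. Lemma 3, applied to $u$ cut off between $t=1$ and $t=2$, gives $W\lesssim\mathcal E+\mathcal D$. Therefore

$$\mathcal E+W\lesssim\mathcal D.\tag{4.4}$$

*Step 3: the time integral.* Let $V=\partial_t^{-1}u$ on $r>0$, $t\le1$. Integrating the equation in time, and by parts, gives

$$\partial_r^2V+G^{IJ}\partial_I\partial_JV=\partial_t^{-1}\big(\partial_tG^{IJ}\,\partial_I\partial_JV\big)+F,$$

where

$$F=-G^{tt}\partial_tu-2G^{tI}\partial_Iu+\partial_t^{-1}\big(f+\partial_tG^{tt}\partial_tu+2\partial_tG^{tI}\partial_Iu\big).$$

Let $\Lambda=(1-\Delta_y)^{1/2}$. By (4.4), at each time the spatial $L^2$ norms of $F$ and $\Lambda V$, and the $L^2_y$ norm of $\partial_rV_+$, are $O(\mathcal D)$. Set

$$e(t)^2=\|\Lambda^{1/2}\partial_rV(t)\|^2_{L^2}+\|\Lambda^{3/2}V(t)\|_{L^2}^2.$$

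Integration in $r$ gives $\|\Lambda V_+(t)\|_{L^2_y}\le e(t)$.

Pair the equation with $\Lambda V(t)$. The matrix $G^{IJ}$ is positive definite, $[\Lambda^{1/2},G]$ is bounded on $L^2_y$, and multiplication by $\partial_tG$ is bounded on $H_y^{1/2}$. The boundary term $\langle\partial_rV_+,\Lambda V_+\rangle$ is $O(\mathcal De)$. Hence

$$e(t)^2\lesssim\mathcal D^2+\mathcal De(t)+e(t)\int_0^te.$$

Gronwall's inequality gives $e\lesssim\mathcal D$. Since $\partial_tV_+=u_+$, we have proved

$$\|(u,\partial u)(\tau)\|_{L^2}+\|(V_+,\partial_xV_+)(\tau)\|_{L^2_y}+\|\partial_ru_+\|_{L^2(\Gamma_\tau)}\lesssim\mathcal D_1(\tau).\tag{4.5}$$

*Step 4: higher derivatives.* Apply (4.5) to $\partial_x^\alpha u$ for $|\alpha|\le s-1$. Moser's inequality bounds the commutator $[\partial_x^\alpha,G^{ij}]\partial_i\partial_ju$ in $L^2(\Omega_\tau)$ by a multiple of $\mathcal D_s(\tau)$.

For any derivative $\partial^\beta$ with $|\beta|\le s-2$,

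$$\partial^\beta\partial_r^2u=-G^{ij}\partial^\beta\partial_i\partial_ju+F_\beta,\qquad F_\beta=\partial^\beta f-[\partial^\beta,G^{ij}]\partial_i\partial_ju.$$

Here $\|F_\beta(\tau)\|_{L^2}\lesssim\|\partial_tF_\beta\|_{L^2(\Omega_\tau)}\lesssim\mathcal D_s(\tau)$. Induction on the number of $r$-derivatives bounds all derivatives of $u$ of order at most $s$ at time $\tau$. Squaring and integrating in $\tau$ completes the proof. ∎

## 5. A class of bulk–wall systems

Consider vector-valued bulk unknowns $U,\Theta$ and wall unknowns $X,\vartheta$, near the origin, satisfying

$$\partial_r\Theta=b(U)\Theta+b_0(U),\qquad\Theta_\pm=m_\pm(X,\vartheta),\tag{5.1a}$$

$$\partial_r^2U+G^{ij}(\Theta)\partial_i\partial_jU=f(U,\partial U,\Theta,\partial\Theta),\tag{5.1b}$$

$$[U]=\varphi(X),\qquad[\partial_rU]=\psi(U_+,X,\vartheta),\tag{5.1c}$$

$$G^{ij}(\Theta_+)\partial_i\partial_jX=J\,\partial_rU_++f_0(U_+,X,\partial X,\vartheta,\partial\vartheta),\tag{5.1d}$$

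$$\partial_t\vartheta=l(X,\vartheta)U_++l_0(X,\vartheta).\tag{5.1e}$$

Here $J$ is a constant matrix and the $G^{ij}$ are scalars. All the functions are smooth near zero and may also depend on the coordinates, piecewise smoothly in the bulk. Assume that:

- $|G-\eta|<\varepsilon_0/2$ at the origin when $\Theta=0$;
- $G(\Theta)$ is continuous across $r=0$ whenever $\Theta=0$ or $\Theta_\pm=m_\pm(X,\vartheta)$;
- zero solves the system up to errors that are flat at $t=0$.

**Proposition 5.** *Near the origin in $t\ge0$, system (5.1) has a piecewise smooth solution that is flat at $t=0$. Any two such solutions agree near the origin.*

*Proof.* *Localisation.* In the explicit coordinate dependence, compose $y$ with a smooth map from $\mathbb T^{n-1}$ to a small ball that is the identity near $0$. Choose the ball and $T_0$ so that $|G-\eta|\le\varepsilon_0/2$ on $\Omega_{T_0}$ when $\Theta=0$. Unknowns and source terms that are flat at $t=0$ are extended by zero to $t<0$.

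For $v=(U,X,\vartheta)$ put

$$\|v\|_{s,\tau}^2=\|U\|^2_{H^s(\Omega_\tau)}+\|(X,\vartheta)\|^2_{H^s(\Gamma_\tau)}.$$

Fix an integer $s_0>\frac{n+1}2+2$. Let $\mathcal B$ be the set of piecewise smooth $v$ that vanish for $t\le0$ and satisfy $\|v\|_{s_0,T}\le1$. Elements of $\mathcal B$ are bounded in $W^{2,\infty}$, and so are $O(T)$ in $W^{1,\infty}$.

*The iteration map.* Given $v\in\mathcal B$, first solve the linear ODE (5.1a) for $\Theta$. It is bounded, and

$$\|\Theta\|_{H^s(\Omega_\tau)}\lesssim1+\|v\|_{s,\tau}.$$

This follows by commuting with $\partial_x^\alpha$, integrating in $r$, and using Moser's inequality and induction on $s$. The $r$-derivatives are read off from the equation. In particular, $\Theta$ is bounded in $W^{2,\infty}$ and is $O(T)$ in $W^{1,\infty}$. For small $T$, Lemma 4 therefore applies to $G(\Theta)$.

Define $\hat v=(\hat U,\hat X,\hat\vartheta)$ in three steps, always evaluating the nonlinear functions on $(v,\Theta)$.

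1. Solve (5.1b) and (5.1c) for $\hat U$. Here $\psi(U,X,\vartheta)$ is regarded as a function on $r\ge0$.
2. Solve the wave equation (5.1d) for $\hat X$, with source $J\partial_r\hat U_++f_0$.
3. Set $\hat\vartheta=\partial_t^{-1}(l\,\hat U_++l_0)$.

We claim that for $s\ge s_0$,

$$\|\hat v\|_{s,\tau}^2\lesssim\int_0^\tau\mathcal M_s(\tau')\,d\tau',\qquad\mathcal M_s(\tau):=(1+\|v\|^2_{s,\tau})(1+\|\hat v\|^2_{s_0,\tau})+\|\hat v\|^2_{s,\tau}.\tag{5.2}$$

In step 1, Moser's inequalities give $\mathcal D_s^2\lesssim\mathcal M_s$. So Lemma 4 gives the claimed bound for $\hat U$ and for $V=\partial_t^{-1}\hat U_+$. It also gives $\|\partial_r\hat U_+\|^2_{H^{s-1}(\Gamma_\tau)}\lesssim\mathcal M_s(\tau)$.

By the ordinary trace inequality, $f_0$ obeys this last bound too. The standard energy estimate on the wall now gives (5.2) for $\hat X$.

For $\hat\vartheta$ and $|\alpha|\le s$, write

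$$\partial^\alpha\hat\vartheta=l\,\partial^\alpha V+\partial_t^{-1}\big([\partial^\alpha,l]\partial_tV-(\partial_tl)\partial^\alpha V+\partial^\alpha l_0\big).\tag{5.3}$$

The first term has already been bounded. The expression in parentheses has squared $L^2(\Gamma_\tau)$ norm $O(\mathcal M_s(\tau))$. Since $\|\partial_t^{-1}F\|^2_{L^2(\Gamma_\tau)}\lesssim\int_0^\tau\|F\|^2_{L^2(\Gamma_{\tau'})}d\tau'$, this proves (5.2).

Take $s=s_0$ in (5.2). Gronwall's inequality shows that $\hat v\in\mathcal B$ if $T$ is small. With this $T$ fixed, (5.2) gives, for every $s\ge s_0$,

$$\|\hat v\|^2_{s,\tau}\le C_s\int_0^\tau(1+\|v\|^2_{s,\tau'})\,d\tau'.\tag{5.4}$$

*Differences.* Let $v_1,v_2\in\mathcal B$. The ODE gives $\|\Theta_1-\Theta_2\|_{H^1(\Omega_\tau)}\lesssim\|v_1-v_2\|_{1,\tau}$. Subtract the equations for $\hat v_1$ and $\hat v_2$. The differences of the principal coefficients multiply $\partial^2\hat U_2$ and $\partial^2\hat X_2$, which are bounded. So $\hat U_1-\hat U_2$ solves a problem with $\mathcal D_1(\tau)\lesssim\|v_1-v_2\|_{1,\tau}$. Lemma 4, the wall energy estimate and (5.3), all with $s=1$, give

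$$\|\hat v_1-\hat v_2\|^2_{1,\tau}\le C\int_0^\tau\|v_1-v_2\|^2_{1,\tau'}\,d\tau'.\tag{5.5}$$

*Existence.* Iterate from $v=0$. By (5.4), all iterates satisfy $\|v\|_{s,\tau}^2\le e^{C_s\tau}-1$. By (5.5) they converge in $H^1$, and hence in every $H^s$. The limit solves (5.1) near the origin.

*Uniqueness.* The difference of two solutions, extended by zero to $t<0$, solves a linear homogeneous system of the form (5.1). Its coefficient $G$ is that of the first solution.

Replace $t$ by $t+|y|^2$. This leaves $\partial_t$, $\partial_r$, the form of the system and the hypotheses unchanged. The difference is now supported in $|y|^2\le t$. For small $T$ it therefore solves the localised system on $\Omega_T$, and its components $(U,X,\vartheta)$ form a fixed point in $\mathcal B$. Zero is also a fixed point. By (5.5) the two coincide, and then (5.1a) gives $\Theta=0$. ∎

**Remark 6.** The neighbourhoods in this proof can be chosen uniformly for $C^\infty$-convergent sequences of systems and, in the uniqueness part, of solutions. The constructed solutions then converge in $C^\infty$. Indeed, they are bounded in every $H^s$ by (5.4), and every subsequential limit is the unique fixed point in $\mathcal B$ of the limiting system.

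## 6. Proof of the theorem

### 6.1 The local problem in Fermi coordinates

**Proposition 7.** *Assume the corner conditions, and let $x_0\in S$. Near $x_0$ there is a wall spacetime, in Fermi coordinates, whose metrics agree to infinite order on $\{t=0,\ \pm r\ge0\}$ with the $\tilde g_\pm$ written in their Fermi coordinates. Its germ at $x_0$ is unique.*

*Proof.* Choose the coordinates $y$ orthonormal at $x_0$, and choose an orthonormal frame on $S$. Form the quantities of §2 from $\tilde g_\pm$, taking the wall quantities from the $+$ side.

Project $R$ and $\chi=\tilde k_+-\frac\sigma2\eta$ onto their affine spaces. Add an $r$-independent term to the coframe on the $-$ side so that the two coframes agree at $r=0$. These corrections are flat at $t=0$. This is because of the corner conditions, and because the slice $\{t=0,\ \pm r>0\}$ lies, near $x_0$, in the interior of the region where $\tilde g_\pm$ is Einstein. By the observation after Lemma 1, the result solves (R1)–(R6) up to flat errors.

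Subtract this approximate solution from the unknowns. Let $U$, $\Theta$, $X$, $\vartheta$ be the differences for $R$, $(\theta,\omega)$, $\chi$, $(\bar\theta,\bar\omega)$ respectively. The reduced system then has the form (5.1), with $G^{ij}=\eta^{ab}e_a^ie_b^j$, and the three hypotheses hold. Proposition 5 gives a solution for $t\ge0$.

Its constraint quantities are flat at $t=0$. By Proposition 2, the quantities

$$U=Z,\qquad\Theta=(\mathcal T,\Delta),\qquad X=C,\qquad\vartheta=(\bar{\mathcal T},\bar\Delta)$$

solve a linear homogeneous system of the form (5.1). By the uniqueness in Proposition 5, they vanish near $x_0$.

Thus $D$ is the Levi-Civita connection of $g=\eta_{\mu\nu}\theta^\mu\theta^\nu$, and its curvature is $R$. So $\operatorname{Ric}(g_\pm)=\lambda_\pm g_\pm$. By (R1), the induced metrics agree and the second fundamental forms are $\chi\pm\frac\sigma2\gamma$. By (2.1), the coordinates are Fermi coordinates.

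Repeat the construction with time reversed. The two solutions have the same jets at $t=0$, so they join smoothly.

Any other such wall spacetime gives a solution of the reduced system with the same jets at $t=0$. By Proposition 5 it coincides with ours near $x_0$. ∎

By uniqueness, these germs patch to a wall spacetime on a neighbourhood of $S$ in $\mathbb R\times S\times\mathbb R$.

### 6.2 Returning to the given initial surface

The slice $\{t=0\}$ is in general different from $\Sigma_\pm$. As in [6], we compare the two inside the domain of dependence. We treat one side and drop the sign.

Take coordinates centred at $x_0$ in which $S=\{t=r=0\}$, the vectors $\partial_t,\partial_r$ are orthonormal and normal to $S$ at $x_0$, and $\partial_r$ points to the side of $\Sigma$. Say that a property holds *on the wedge* if, for each $\varepsilon>0$, it holds near $x_0$ on $\{|t|\le(1-\varepsilon)r\}$.

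This notion does not depend on the coordinates. Near $x_0$, the wedge contains every spacelike hypersurface with boundary $S$ on that side. The metric $\tilde g$ is Einstein on the wedge, and so is the metric of any wall spacetime.

**Lemma 8.** *Let two smooth Lorentzian metrics induce the same data on a spacelike hypersurface $\Sigma'$ with boundary $S$, and let both satisfy $\operatorname{Ric}=\lambda g$ on the wedge. Then the map identifying their Gaussian coordinates over $\Sigma'$ is an isometry on the wedge. It extends to a diffeomorphism between full neighbourhoods of $x_0$.*

*Proof.* Extend the metrics and $\Sigma'$ smoothly. Their Gaussian coordinates $(\tau,z)$ give the diffeomorphism. Choose $z$ orthonormal at $x_0$.

For a sufficiently small open half-ball $O\subset\Sigma'$, the set $\{|\tau|<(1-\varepsilon)\operatorname{dist}(z,\partial O)\}$ is a globally hyperbolic Einstein development of $O$ for both metrics. By Choquet-Bruhat and Geroch [20], both embed isometrically in the maximal development of $O$. Each embedding must be $(\tau,z)\mapsto\exp_z(\tau\mathbf n)$. So the two metrics coincide on this set. ∎

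**Existence.** Apply Lemma 8 to $\tilde g$, the metric $g$ from §6.1, and the slice $\Sigma'=\{t=0,\ r\ge0\}$. The resulting isometry fixes $S$, and its differential is the identity there. It carries a collar of $S$ in $\Sigma$ into our wall spacetime, with the correct data and the correct angle.

Near the interior of this collar, $g$ agrees with the ordinary development of the interior of $\Sigma$, in Gaussian coordinates over $\Sigma$. After shrinking the neighbourhoods, the two glue. Doing this on both sides gives a development.

**Necessity of the corner conditions.** Let $g$ come from any development. By Lemma 8 with $\Sigma'=\Sigma$, we may assume that $g=\tilde g$ on the wedge. The two metrics then have the same jets along $S$.

The walls $\Gamma$ and $\tilde\Gamma$ are tangent along $S$ and have the same constant mean curvature (1.2). The mean curvature equation determines the second time derivative of a graph, so the walls agree to infinite order along $S$. The geodesics leaving $S$ normally to the wall lie in the wedge. Differentiating the geodesic equations shows that the two Fermi coordinate maps agree to infinite order along $\{t=0,\ r\ge0\}$.

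Hence $g$ and $\tilde g$, each in its own Fermi coordinates, have the same jets on that slice. Since $g_\pm$ satisfy (1.1), the corner conditions hold. The same argument compares two choices of $\tilde g$, so the conditions are independent of that choice.

**Uniqueness.** By the preceding paragraph and Proposition 7, identifying Fermi coordinates gives an isometry between any two developments near $S$. Identify both with $\tilde g$ on the wedge. The isometry fixes $\{t=0\}$ pointwise and preserves its future normal, so it is the identity on the wedge. It therefore fixes $\Sigma$ near $S$. It agrees there with the usual isometry near the interior of $\Sigma$, and the two combine to give the required map.

**Continuous dependence.** For convergent data, choose convergent extensions across $S$. Continuous dependence for quasilinear wave equations and for ODEs shows that $\tilde g_\pm$, $\tilde\Gamma_\pm$ and the approximate solutions converge in $C^\infty$ near $x_0$. Now apply Remark 6 to the reduced system and to (3.6). This completes the proof of the theorem. ∎

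## 7. An example: a gravitational wave hits a vacuum bubble

Let $M_+$ be the region $|\mathbf x|^2-t^2\ge\ell^2$ of Minkowski space. Near the wall, let $M_-$ be the anti-de Sitter region

$$dr^2+\Big(\ell\cosh\frac rL+\sqrt{L^2+\ell^2}\,\sinh\frac rL\Big)^2\gamma_1,\qquad r\le0,$$

where $\gamma_1$ is the unit de Sitter metric. This is a Coleman–De Luccia bubble. It solves (1.1) with $\lambda_+=0$, $\lambda_-=-n/L^2$ and $\sigma=\ell^{-1}-(\ell^{-2}+L^{-2})^{1/2}$.

Replace the exterior data, on a collar of $S=\{t=0,\ |\mathbf x|=\ell\}$, by those of the Ricci-flat wave

$$-dt^2+d\mathbf x^2+\mathcal H(t+x^1-\ell,\,x^2,\dots,x^n)\,(dt+dx^1)^2.$$

Here $\mathcal H$ is any smooth function that is harmonic in $x^2,\dots,x^n$ and vanishes when its first argument is nonpositive. This metric agrees with the Minkowski metric to infinite order along $S$, so the corner conditions hold. The wave front touches the bubble at $t=0$. The theorem gives a unique nonlinear evolution of the collision for a short time, for every such profile and amplitude.

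## References

1. W. Israel, *Singular hypersurfaces and thin shells in general relativity*, Nuovo Cimento B 44 (1966), 1–14.
2. S. Coleman and F. De Luccia, *Gravitational effects on and of vacuum decay*, Phys. Rev. D 21 (1980), 3305.
3. S. Blau, E. Guendelman and A. Guth, *Dynamics of false-vacuum bubbles*, Phys. Rev. D 35 (1987), 1747.
4. J. Ipser and P. Sikivie, *Gravitationally repulsive domain wall*, Phys. Rev. D 30 (1984), 712.
5. L. Randall and R. Sundrum, *A large mass hierarchy from a small extra dimension*, Phys. Rev. Lett. 83 (1999), 3370.
6. G. Fournodavlos and J. Smulevici, *The initial boundary value problem for the Einstein equations with totally geodesic timelike boundary*, arXiv:2006.01498.
7. G. Fournodavlos and J. Smulevici, *The initial boundary value problem in General Relativity: the umbilic case*, arXiv:2104.08851.
8. H. Friedrich, *Time-like hypersurfaces of prescribed mean extrinsic curvature*, Class. Quantum Grav. 38 (2021).
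9. H. Kodama, H. Ishihara and Y. Fujiwara, *Does a domain wall emit gravitational waves?*, Phys. Rev. D 50 (1994), 7292.
10. A. Ishibashi and H. Ishihara, *Bubble wall perturbations coupled with gravitational waves*, arXiv:gr-qc/9704058.
11. O. Milbredt, *The Cauchy problem for membranes*, arXiv:0807.3465.
12. A. Chakraborty, T. Kibe, M. Molina, A. Mukhopadhyay and G. Policastro, *Decoding multiway gravitational junctions in AdS in terms of holographic quantum maps*, arXiv:2604.07463.
13. H. Friedrich and G. Nagy, *The initial boundary value problem for Einstein's vacuum field equation*, Comm. Math. Phys. 201 (1999), 619–655.
14. Z. An and M. T. Anderson, *Well-posed geometric boundary data in General Relativity, I: Dirichlet boundary data*, arXiv:2505.07128.
15. X. Liu, H. S. Reall, J. E. Santos and T. Wiseman, *Ill-posedness of the Cauchy problem for linearized gravity in a cavity with conformal boundary conditions*, Class. Quantum Grav. (2025).
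16. J. Simons, *Minimal varieties in Riemannian manifolds*, Ann. of Math. 88 (1968), 62–105.
17. D. Tataru, *On the regularity of boundary traces for the wave equation*, Ann. Scuola Norm. Sup. Pisa (4) 26 (1998), 185–206.
18. R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982), 255–306, §7.
19. R. Seeley, *Extension of $C^\infty$ functions defined in a half space*, Proc. Amer. Math. Soc. 15 (1964), 625–626.
20. Y. Choquet-Bruhat and R. Geroch, *Global aspects of the Cauchy problem in general relativity*, Comm. Math. Phys. 14 (1969), 329–335.
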